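\documentclass[twocolumn,aps,pra,amsfonts,amssymb,amsmath]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{Floquet engineering of modulated periodic gauge fields and simulation of arbitrary real band topology with cold alkaline-earth atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose to drive alkaline-earth atoms in a honeycomb optical lattice with a period-two gauge field whose couplings are modulated in time.
The drive is global and keeps the $PT$ symmetry exact at any frequency.
We prove that the static period-two bilayer, which extends the known flux ladder to two dimensions, never has a nonzero Euler number at half filling.
In contrast, an exactly solvable pulse sequence produces every four-band Euler phase, including the imbalanced ones, with two clock states and nearest-neighbor tunneling $J$.
For Euler number $\chi$ its quasienergy gap is of order $J/\sqrt{\chi}$, and we show that this scaling is optimal.
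Eleven pulses give $\chi=1$ with a gap approaching $2J/5$.
With nuclear spin states included, the same controls reproduce the topology of any real Bloch Hamiltonian in up to three dimensions, with up to two bands per internal state.
\end{abstract}

\maketitle

\section{Introduction}

Gauge fields are among the main tools for creating topological bands.
A periodic flux with zero average can produce a Chern insulator~\cite{Haldane}, and $\mathbb{Z}_2$ fluxes can change the symmetry class of a lattice~\cite{Zhao2021}.
When the product $PT$ of inversion and time reversal is a symmetry with $(PT)^2=1$, the Bloch states can be chosen real and a separate family of phases appears.
It includes Stiefel-Whitney insulators~\cite{Zhao2017,Ahn2018}, Euler insulators~\cite{Ahn2019,Bouhon2020}, non-Abelian band nodes~\cite{Wu2019} and real Hopf insulators~\cite{Lim2023}.
In two dimensions, two isolated pairs of orientable bands carry two Euler numbers with even sum~\cite{Bouhon2020,Bouhon2022}.
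The phase is called balanced if their magnitudes agree and imbalanced otherwise.
A two-band Chern model combined with its conjugate always gives a balanced phase.

Cold atoms allow gauge fields to be synthesized by periodic driving~\cite{Eckardt}, and the long-lived clock states of alkaline-earth atoms (AEAs) provide a synthetic dimension~\cite{Livi,Kolkowitz}.
Wang, Zhang, Tang and Wang~\cite{Wang2024} combined the two to engineer a ladder with a tunable period-two flux.
Its leading-order effective Hamiltonian is $PT$ symmetric, and they found numerically that it has a nontrivial first Stiefel-Whitney class.
In two dimensions, a Raman lattice with four internal states has been proposed for the phase with Euler numbers of magnitude one~\cite{Raman}.
Three-band Euler models have been studied under quenches~\cite{Unal} and emulated with a trapped ion~\cite{Ion}.
Driving can also generate anomalous multigap phases~\cite{Slager,Karle} and large Chern numbers~\cite{Xiong,Zhou}.
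General controllability results~\cite{Kraus,QQFT,Hu} show that arbitrary band Hamiltonians can be approximated, but they do not determine how large a gap a given real phase can have.
We know of no earlier scheme that reaches all four-band Euler phases with nearest-neighbor tunneling.

In this paper, we keep the two clock states, the two-site cell and the period-two flux of Ref.~\cite{Wang2024}, and determine which real phases they can support.
Static couplings give the first Stiefel-Whitney class but no Euler class.
Modulated couplings give every pair of Euler numbers, through a Floquet operator that we obtain in closed form.
Its gap is optimal up to a constant factor, and for large Euler number it exceeds the gap above the lowest two bands of any static gauge field, whatever the period.

The rest of the paper is arranged in the following way.
Sections~\ref{sec:prop} and \ref{sec:eff} introduce the setup and the elementary pulses.
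Static gauge fields are treated in Sec.~\ref{sec:static} and modulated ones in Sec.~\ref{sec:mod}.
We bound the gap in Sec.~\ref{sec:gap}, extend the scheme to other real phases in Sec.~\ref{sec:all}, and conclude in Sec.~\ref{sec:con}.

\section{Proposal}\label{sec:prop}

We consider noninteracting AEAs in a honeycomb lattice $V_L(\bm r)$ at the magic wavelength, so that the clock states $|g\rangle$ and $|e\rangle$ see the same potential.
The bond vectors from an $a$ site to its $b$ neighbors are $\bm\rho_0,\bm\rho_1,\bm\rho_2$.
The origin is the midpoint of a $\bm\rho_0$ bond, so $V_L(-\bm r)=V_L(\bm r)$.
The clock transition is driven by two beams with in-plane wave vectors $\pm\bm G$, where $\bm G$ is a shortest reciprocal lattice vector with $\bm G\cdot\bm\rho_0=2\pi/3$.
This requires $|\bm G|$ to be at most the clock wave number, which can be arranged by tilting the lattice beams out of the plane.

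The lattice is displaced by $\bm X(t)$.
As in Ref.~\cite{Wang2024}, the clock frequencies are modulated to cancel the resulting Doppler shifts.
In the co-moving frame, with $\hbar=1$ and the rotating-wave approximation,
\begin{align}\label{H}
H(t)={}&\frac{(\bm p-m\dot{\bm X})^2}{2m}+V_L(\bm r)+\delta\,\tau_z\nonumber\\
&+\big[(g_+e^{i\bm G\cdot\bm r}+g_-e^{-i\bm G\cdot\bm r})|g\rangle\langle e|+\mathrm{h.c.}\big].
\end{align}
Here $\tau_i$ are Pauli matrices on $|g\rangle,|e\rangle$, and the controls $\dot{\bm X}$, $\delta$ and $g_\pm$ are real functions of time.

The operation $PT$ combines $\bm r\to-\bm r$ with complex conjugation $\mathcal K$.
It fixes both $\bm p$ and $e^{\pm i\bm G\cdot\bm r}$, so it commutes with $H(t)$ at every instant.
We use only time-even drives of period $T$, meaning that $H(T-t)=H(t)$.
Conjugating the time-ordered exponential then shows that the Floquet operator obeys
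\begin{equation}\label{PT}
(PT)\,U(\bm k)\,(PT)^{-1}=U(\bm k)^{-1}.
\end{equation}
In a basis where $PT=\mathcal K$, which we call the real basis, $U$ is a symmetric unitary matrix and its eigenspaces are real.
No tight-binding or high-frequency approximation enters Eq.~(\ref{PT}).

\section{Effective Hamiltonian and periodic gauge fields}\label{sec:eff}

Let $\sigma_i$ act on the sublattices, so that $PT=\sigma_x\mathcal K$.
Define $k_j=\bm k\cdot(\bm\rho_j-\bm\rho_0)$, with $k_0=0$, and
$\Lambda(\kappa)=\sigma_x\cos\kappa+\sigma_y\sin\kappa$.
In the nearest-neighbor tight-binding approximation,
\begin{align}\label{Hk}
H(\bm k,t)={}&J\sum_{j}\Lambda(k_j+\xi_j)+\delta\,\tau_z\nonumber\\
&+\Omega\,(\tau_x\cos\varphi+\sigma_z\tau_y\sin\varphi).
\end{align}
The Peierls phases $\xi_j$ are set by $m\dot{\bm X}\cdot\bm\rho_j$ and absorb the sign of the tunneling.
The clock matrix elements on $a$ and $b$ are $\Omega e^{\mp i\varphi}$, with
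$\Omega e^{-i\varphi}=g_+w+g_-w^*$ and $w=\langle a|e^{i\bm G\cdot\bm r}|a\rangle$.
Since $\arg w\approx-\pi/3$, the two real amplitudes give any $\Omega$ and $\varphi$.
Along any path of bonds the synthetic plaquettes enclose alternating fluxes $\pm2\varphi$, which is a tunable period-two gauge field.

Fast shaking at frequency $\omega$ multiplies the tunneling on bond $j$ by the Bessel function $J_0(z_j)$, where $z_j$ is the oscillation amplitude of $\xi_j$~\cite{Lignier,Eckardt}.
Shaking perpendicular to one bond leaves it unchanged and switches off the other two at the first zero of $J_0$.
Circular shaking switches off all three.
A constant velocity sets the phase of the active bond.
We therefore have hopping pulses and clock pulses,
\begin{equation}\label{pulses}
e^{-i\alpha\Lambda(k_j+\xi)},\qquad
e^{-i\beta(v_1\sigma_z\tau_y+v_2\tau_z+v_3\tau_x)},
\end{equation}
for any $\xi$ and any unit vector $\bm v$.
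Their durations are $|\alpha|/J$ and $|\beta|/\Omega_0$, where $\Omega_0$ is the available clock coupling.
Bond-selective driving of a honeycomb lattice was proposed in Ref.~\cite{Kitagawa1} and realized in Ref.~\cite{Wintersperger}.

The averaging over the shaking does not affect the topology.
Let $H_\omega$ be Eq.~(\ref{Hk}) with time-even shaking, $\bar H$ the ideal pulse Hamiltonian, and $s=\max_t\|\int_0^t(H_\omega-\bar H)\,dt'\|$.
Integrating $\partial_t(\bar U^\dagger U_\omega)$ by parts gives~\cite{Burgarth}
\begin{equation}
\|U_\omega-\bar U\|\le s\Big[1+\int_0^T(\|H_\omega\|+\|\bar H\|)\,dt\Big].
\end{equation}
For a fixed sequence, $s=O(1/\omega)$ uniformly in $\bm k$, and both operators obey Eq.~(\ref{PT}).
Hence the gaps of $\bar U$ stay open, with the same invariants, for all sufficiently large finite $\omega$.
We work with the ideal pulses from now on.

\section{Topological phases of static gauge fields}\label{sec:static}

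We first ask what static couplings can do, allowing the tunneling to depend arbitrarily on the bond and on the clock state.
After a gauge transformation that removes $\varphi$, the Hamiltonian in the $g,e$ blocks is
\begin{equation}\label{Hs}
H_s=\begin{pmatrix}\delta+h_g&\Omega\\ \Omega&-\delta+h_e\end{pmatrix},
\end{equation}
where $h_l=\sigma_x\mathrm{Re}f_l+\sigma_y\mathrm{Im}f_l$ for $l=g,e$, and
\begin{equation}\label{f}
f_l=t_{l0}+t_{l1}e^{ik_1}+t_{l2}e^{ik_2}+t_{l3}e^{i(k_1+k_2)}
\end{equation}
has arbitrary complex coefficients.
This covers the ladder ($t_{l2}=t_{l3}=0$), the honeycomb bilayer ($t_{l3}=0$) and the square bilayer with a checkerboard cell.
In the real basis $h_g$ and $h_e$ are real, symmetric and traceless.

The ladder of Ref.~\cite{Wang2024}, with fluxes $\theta\pm\phi$, has $\delta=0$ and
\begin{equation}
f_g+f_e=t\big[1+e^{i(\theta+\phi)}+e^{ik}(1+e^{-i(\theta-\phi)})\big].
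\end{equation}
For $\Omega\ne0$, a doubly degenerate level $E$ requires $(E-h_e)(E-h_g)=\Omega^2$.
The traceless symmetric part of this equation is $E(h_g+h_e)=0$, and the lowest level is negative.
So the lowest gap is open whenever $f_g+f_e\ne0$, and we may send $\Omega\to\infty$.
The lowest band then becomes the lower band of $h_g+h_e$, whose Stiefel-Whitney number $\nu$ is the winding of $f_g+f_e$ modulo two.
Thus for every $\Omega\ne0$,
\begin{equation}
\nu=\begin{cases}1,&\sin\theta\sin\phi>0,\\0,&\sin\theta\sin\phi<0.\end{cases}
\end{equation}
At $\theta=7\pi/6$ this agrees with the numerical phase diagram of Ref.~\cite{Wang2024}.

In two dimensions the answer is negative.
\emph{If the lower and upper pairs of bands of Eq.~(\ref{Hs}) are separated at every $\bm k$ and are orientable, then both Euler numbers vanish.}

To prove this, let $\mathcal E(\bm k)$ be the real plane spanned by either pair, and let $\chi$ be its Euler number.
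Small changes of the parameters do not alter $\chi$.
We may therefore assume that $\Omega\ne0$ and, after adding a small constant to $f_g$, that its zeros are isolated and simple.
Let $\Pi_g=(1+\tau_z)/2$, and let $D(\bm k)$ be the determinant of $\Pi_g$ as a map from the oriented plane $\mathcal E$ to the $g$ plane.
It is a continuous function on the Brillouin zone.
We also define $\Phi=\mathrm{Im}(f_g^*f_e)$, which vanishes exactly where $h_g$ and $h_e$ commute.

First we locate the zeros of $D$.
If $D=0$, then $\mathcal E$ contains a unit vector $(0,x)$.
Take a unit vector $y\perp x$ and write $h_gx=\lambda x+c'y$ and $h_ex=\mu x+cy$.
Since $\mathcal E$ also contains $H_s(0,x)$,
\begin{align}
\mathcal E&=\mathrm{span}\{(0,x),\,(\Omega x,cy)\},\nonumber\\
\mathcal E^\perp&=\mathrm{span}\{(y,0),\,(cx,-\Omega y)\}.
\end{align}
The matrix elements of $H_s$ between $(\Omega x,cy)$ and the two vectors of $\mathcal E^\perp$ must vanish, which gives
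\begin{equation}
c+c'=0,\qquad c\,(2\delta+\lambda+\mu)=0.
\end{equation}
If $c\ne0$, the vectors $(\Omega x,cy)$ and $(cx,-\Omega y)$ both have mean energy $\delta+\lambda$.
This contradicts the gap, so $c=c'=0$.
Then $(x,0)\in\mathcal E$ and $(y,0)\in\mathcal E^\perp$ have mean energies $\delta\pm\lambda$, and the gap forces $\lambda\ne0$.
Thus $D=0$ implies that $\Phi=0$, that $f_g\neq0$, and that $\Pi_g\mathcal E$ is an eigenline of $h_g$.

Next consider the quadratic form $Q(\psi)=(\Pi_g\psi)^Th_g(\Pi_g\psi)$ on $\mathcal E$.
Its traceless part turns through twice the angle of a frame of $\mathcal E$, so the indices of its zeros add up to $2\chi$.
Where $f_g\ne0$ and $D\ne0$, the form is indefinite.
Where $D=0$, it has rank one.
In both cases the traceless part is nonzero, so it vanishes only at the zeros $K$ of $f_g$.
There $\Pi_g$ is invertible, and it preserves or reverses the winding number $w_K$ of $f_g$ according to the sign of $D$.
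Up to an overall sign,
\begin{equation}\label{index}
2\chi=\sum_K w_K\,\mathrm{sgn}D(K),\qquad \sum_Kw_K=0 .
\end{equation}

It remains to show that $D$ has the same sign at any two zeros $K$ and $K'$.
Draw the circle through $K$ along $k_1$ and the circle through $K'$ along $k_2$, and call their crossing $K''$.
After adding a small constant to $f_e$, we may assume that $\Phi$ does not vanish identically on these circles, and that $\Phi(K'')\ne0$ unless $f_g(K'')=0$.
In either case $D(K'')\ne0$.
On the first circle $\Phi$ is a trigonometric polynomial of degree one by Eq.~(\ref{f}), so it has at most two zeros.
One of them is $K$, where $D\ne0$.
Hence $D$ vanishes at no more than one point of the circle.
A circle with one point removed is connected, so $D(K)$ and $D(K'')$ have the same sign.
The second circle gives the same for $K'$, and Eq.~(\ref{index}) yields $\chi=0$.

\section{Topological phases of modulated gauge fields}\label{sec:mod}

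The obstruction disappears when the couplings are modulated.
It is convenient to use two commuting triples of Pauli matrices,
\begin{equation}
\bm L=(\sigma_x\tau_y,\,\sigma_y\tau_y,\,\sigma_z),\quad
\bm R=(\tau_y,\,\sigma_z\tau_z,\,\sigma_z\tau_x).
\end{equation}
Both are odd under $PT$, so they generate real orthogonal matrices.
The generators in Eq.~(\ref{pulses}) are $L_3\,\bm v\cdot\bm R$ and
\begin{equation}
\Lambda(\kappa)=(L_1\cos\kappa+L_2\sin\kappa)R_1 .
\end{equation}

Every orientable phase with two pairs of bands is represented by $(\bm n\cdot\bm L)(\bm n'\cdot\bm R)$, where $\bm n(\bm k)$ and $\bm n'(\bm k)$ are unit vector fields.
It is classified by their degrees $(q,q')$ up to a common sign~\cite{Bouhon2020,Bouhon2022}.
Each eigenspace consists of two joint eigenlines of $\bm n\cdot\bm L$ and $\bm n'\cdot\bm R$, which $PT$ exchanges.
Its Euler number is the Chern number of one of these lines, so with suitable orientations
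\begin{equation}
\chi_\pm=q\pm q'.
\end{equation}
The phase is imbalanced when $qq'\ne0$.

We call $\sum|\alpha|$, taken over all hopping pulses, the cost of a sequence.
Our main result is the following.
\emph{Let $q,q'$ be any integers, and let $N$ be the least positive integer with $N^2\ge|q|,|q'|$.
There is a time-even sequence with cost at most $16\pi(3N-2)$ and $O(N)$ clock pulses whose Floquet operator is exactly}
\begin{equation}\label{main}
U=e^{-i\varepsilon(\bm n\cdot\bm L)(\bm n'\cdot\bm R)},\qquad
\frac{\pi}{10}\le\varepsilon(\bm k)\le\frac{9\pi}{10},
\end{equation}
\emph{where $\bm n$ and $\bm n'$ have degrees $q$ and $q'$.}
We construct it in four steps.

\emph{Rotations and shifts.}
Each pulse is a symmetric matrix in the real basis, so reversing a sequence transposes its product.
If $A$ and $B$ come from time-even sequences, then so does $ABA$.
So does $OBO^{-1}$, whenever $O$ is a real orthogonal product of pulses.

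For anticommuting $\Gamma,\Gamma'$ that square to one,
\begin{equation}\label{three}
e^{i\pi\Gamma/4}e^{-i\beta\Gamma'}e^{-i\pi\Gamma/4}=e^{-i\beta(i\Gamma\Gamma')}.
\end{equation}
Two clock generators with $\bm v\perp\bm v'$ give $i\Gamma\Gamma'=-(\bm v\times\bm v')\cdot\bm R$.
Thus any constant rotation of $\bm R$ takes three clock pulses and has no cost.
With $\Gamma=L_3R_1$, the choices $\Gamma'=\Lambda(\pi/2)$ and $\Lambda(0)$ give $L_1$ and $-L_2$.
Thus $e^{-i\beta L_1}$ and $e^{-i\beta L_2}$ cost $|\beta|$.

The operator $\Lambda(\kappa)\tau_z=\Lambda(\kappa+\pi/2)R_1R_3$ is a hopping generator with $R_1$ rotated into $R_3$.
It commutes with $\Lambda(\kappa)$, so $e^{-i\alpha\Lambda\Pi_g}=e^{-i\alpha\Lambda/2}e^{-i\alpha\Lambda\tau_z/2}$ costs $|\alpha|$.
Using $\Lambda(\kappa)\Lambda(\kappa')=e^{-i(\kappa-\kappa')\sigma_z}$ and $2\sigma_z\Pi_g=L_3+R_2$, we find
\begin{equation}
e^{-\frac{i\pi}{2}\Lambda(k_i)\Pi_g}\,e^{\frac{i\pi}{2}\Lambda(k_j)\Pi_g}
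=e^{-\frac i2(k_i-k_j)(L_3+R_2)}.
\end{equation}
This is a state-dependent shift, as used in quantum walks~\cite{Kitagawa2}.
Repeating it and rotating $\bm R$ gives the real orthogonal matrices
\begin{equation}\label{shift}
S_{\bm v}(\kappa)=e^{-i\kappa(L_3+\bm v\cdot\bm R)/2},\qquad \kappa=\bm p\cdot(k_1,k_2),
\end{equation}
for all $\bm p\in\mathbb Z^2$ and unit $\bm v$.
The cost is $\pi|\bm p|$, where $|\bm p|$ is the least number of steps $\pm(1,0),\pm(0,1),\pm(1,-1)$ that add up to $\bm p$.
With $\hat{\bm e}_i$ the coordinate axes,
\begin{equation}\label{boost}
S_{\hat{\bm e}_1}(\kappa)\,\Lambda(\kappa')\,S_{\hat{\bm e}_1}(\kappa)^{-1}=\Lambda(\kappa+\kappa').
\end{equation}

\emph{A solvable five-step walk.}
For any Pauli triple $\bm s$, let $A_j=e^{-i\vartheta\,\bm u_j\cdot\bm s/2}$, with $\bm u_0=(1,0,0)$ and
\begin{equation}
\bm u_1=(\cos\kappa_1,\sin\kappa_1,0),\quad \bm u_2=(\cos\kappa_2,0,\sin\kappa_2).
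\end{equation}
We consider a Floquet version of the Qi-Wu-Zhang model~\cite{QWZ},
\begin{equation}\label{walk}
F(\vartheta)=A_1A_0A_2^2A_0A_1=e^{-i\varepsilon\,\bm n\cdot\bm s}.
\end{equation}
The product is a palindrome, so $F(-\vartheta)=F(\vartheta)^{-1}$.

For $B=x_0-i\bm x\cdot\bm s$, the map $B\to A_jBA_j$ rotates the pair $(x_0,\bm u_j\cdot\bm x)$ by $\vartheta$ and fixes the components of $\bm x$ normal to $\bm u_j$.
Hence $A_0A_2^2A_0$ has
\begin{align*}
x_0&=\cos^2\vartheta-\sin^2\vartheta\cos\kappa_2,\\
x_1&=\sin\vartheta\cos\vartheta\,(1+\cos\kappa_2),\qquad x_2=0 .
\end{align*}
The last rotation gives $\cos\varepsilon=x_0\cos\vartheta-x_1\cos\kappa_1\sin\vartheta$, that is,
\begin{equation}\label{disp}
\cos\varepsilon=\cos\vartheta\big[1-\sin^2\vartheta\,(1+\cos\kappa_1)(1+\cos\kappa_2)\big].
\end{equation}
The right side lies between $\cos3\vartheta$ and $\cos\vartheta$.
Therefore
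\begin{equation}\label{range}
\vartheta\le\varepsilon\le3\vartheta\qquad\text{for } 0<\vartheta<\pi/3,
\end{equation}
and $\bm n$ is continuous in $(\vartheta,\kappa_1,\kappa_2)$ throughout this range.

As $\vartheta\to0$, $\bm n$ tends to the direction of $\bm u_0+\bm u_1+\bm u_2$, whose squared length is $1+2(1+\cos\kappa_1)(1+\cos\kappa_2)\ge1$.
The direction $(-1,0,0)$ is attained only at $(\pi,\pi)$, with negative Jacobian.
So $\bm n$ has degree $-1$.
After the substitution $\kappa_i=\bm p_i\cdot(k_1,k_2)$, its degree on the Brillouin zone is $-\det(\bm p_1,\bm p_2)$.

Any degree $q$ can be obtained with short vectors.
For $|q|\ge2$, set $N_q=\lceil\sqrt{|q|}\rceil$ and $j=\lceil|q|/N_q\rceil\le N_q$, and take
\begin{equation}
\bm p_1=(N_q,-1),\qquad \bm p_2=(|q|-N_qj,\;j).
\end{equation}
Their determinant is $|q|$, and exchanging them reverses its sign.
For $|q|=1$ take $(1,0)$ and $(0,1)$, and for $q=0$ take both vectors zero.
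A vector whose components do not have the same sign needs as many steps as its larger component in absolute value.
In all cases, then, $|\bm p_i|\le N$, and $\bm p_i$ lies within $N-1$ steps of one of $(0,0)$, $(1,0)$, $(0,1)$, which label the three bonds.

\emph{The inner block.}
We now implement Eq.~(\ref{walk}) with $A_j=e^{-i\vartheta(\bm u_j\cdot\bm L)R_1/2}$ and degree $q$.
The factor $A_0$ is one hopping pulse.
By Eq.~(\ref{boost}), $A_1$ is a hopping pulse conjugated by a shift of at most $N-1$ steps.
The factor $A_2^2$ is obtained in the same way, followed by conjugation with $e^{-i\pi L_1/4}$, which takes $L_2$ to $L_3$.
On the sectors $R_1=\pm1$ the product equals $F(\pm\vartheta)$, so the whole sequence gives
\begin{equation}\label{W}
W=e^{-i\varepsilon_1(\bm n\cdot\bm L)R_1},\qquad \vartheta\le\varepsilon_1\le3\vartheta .
\end{equation}
It is time-even, and its cost is at most
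\begin{equation}\label{costW}
C_W=6\pi(N-1)+\pi/2+3\vartheta .
\end{equation}

\emph{The outer block.}
Choose phases $\kappa_1',\kappa_2'$ for the degree $q'$, with corresponding vectors $\bm u_j'$.
In the products
\begin{align}
O_1&=S_{\hat{\bm e}_3}(\kappa_1')S_{\hat{\bm e}_1}(-\kappa_1')=e^{-i\kappa_1'R_3/2}e^{i\kappa_1'R_1/2},\nonumber\\
O_2&=S_{-\hat{\bm e}_2}(\kappa_2')S_{\hat{\bm e}_1}(-\kappa_2')=e^{i\kappa_2'R_2/2}e^{i\kappa_2'R_1/2},
\end{align}
the rotations of $\bm L$ cancel.
Each $O_j$ costs at most $2\pi N$, commutes with $\bm L$, and takes $R_1$ to $\bm u_j'\cdot\bm R$.
Thus $W_j=O_jWO_j^{-1}=e^{-i\varepsilon_1(\bm n\cdot\bm L)(\bm u_j'\cdot\bm R)}$.
We use these blocks as the steps of a second walk,
\begin{equation}
U=W_1\,W\,W_2^2\,W\,W_1 .
\end{equation}

All factors commute with $\bm n\cdot\bm L$.
On its eigenspaces $\pm1$ the product is $F(\pm2\varepsilon_1)$, now with $\bm s=\bm R$.
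Take $\vartheta=\pi/20$ in Eq.~(\ref{W}).
Then $2\varepsilon_1(\bm k)$ lies in $[\pi/10,3\pi/10]$, inside the range of Eq.~(\ref{range}), and $U$ has the form (\ref{main}) with $\pi/10\le\varepsilon\le9\pi/10$.
The function $2\varepsilon_1(\bm k)$ can be deformed to a constant within that range, so $\bm n'$ has degree $q'$.
There are six inner blocks and six factors $O_j^{\pm1}$, for a cost of at most
\begin{equation}
6C_W+12\pi N\le16\pi(3N-2).
\end{equation}
Each shift step and each constant rotation uses a bounded number of clock pulses.
This completes the construction.

\begin{table}[t]
\caption{Sequence for Euler numbers of magnitude one. Pulse 6 is followed by pulses 5 to 1 in reverse order. The detuning is zero, and the clock pulses have flux $\pi$ per plaquette.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{clcc}
Pulse & Type & Phase & $\alpha$ or $\beta$\\ \hline
1 & hopping, bond 1 & $\xi=0$ & $\pi/8$\\
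2 & hopping, bond 0 & $\xi=0$ & $\pi/8$\\
3 & clock & $\varphi=-\pi/2$ & $\pi/4$\\
4 & hopping, bond 0 & $\xi=\pi/2$ & $\pi/4$\\
5 & clock & $\varphi=\pi/2$ & $\pi/4$\\
6 & hopping, bond 2 & $\xi=0$ & $\pi/4$\\
\end{tabular}
\end{ruledtabular}
\end{table}

For $q'=0$ the inner block alone suffices, and it is a pair of conjugate Chern models.
With $\vartheta=\pi/4$ it has $\pi/4\le\varepsilon\le3\pi/4$ and costs at most $\pi(24N-19)/4$.
For $|q|=1$ no shifts are needed, and Eq.~(\ref{three}) gives the eleven pulses of Table~\ref{tab}.
The period is $T=5\pi/(4J)+\pi/\Omega_0$, and the gaps at quasienergy $0$ and $\pi/T$ both equal
\begin{equation}
\Delta=\frac{2J}{5+4J/\Omega_0}.
\end{equation}

\section{Optimal gap}\label{sec:gap}

Let $\Delta$ be the least separation of the two pairs on the quasienergy circle at equal $\bm k$, and let $\chi=\max|\chi_\pm|=|q|+|q'|\ge1$.
Equation~(\ref{main}) gives $\Delta T\ge\pi/5$, and the clock pulses add a time $O(N/\Omega_0)$ to the period.
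Hence
\begin{equation}\label{lower}
\Delta\ge\frac{J}{80(3N-2)(1+c_0J/\Omega_0)},
\end{equation}
where $c_0$ is a numerical constant and $3N-2\le4\sqrt\chi$.
For fast clock pulses, the imbalanced phase $(\chi_+,\chi_-)=(2,0)$ has $\Delta\ge J/80$.

No drive can improve on this scaling.
Consider any periodic four-band drive on the honeycomb lattice that obeys Eq.~(\ref{PT}).
We allow arbitrary on-site terms, and nearest-neighbor hopping matrices of norm at most $J$ that may also change the clock state.
Let $\mathcal P$ project on the pair with Euler number $\pm\chi$, and let $u,v$ be a local oriented orthonormal frame of that pair.
The Euler form is $\mathrm{Eu}=\partial_1u\cdot\partial_2v-\partial_2u\cdot\partial_1v$, with $\partial_i=\partial/\partial k_i$.
With $Y_i=(1-\mathcal P)\partial_i\mathcal P$, it equals $Y_1u\cdot Y_2v-Y_2u\cdot Y_1v$.
The Cauchy-Schwarz inequality then gives the geometric bound~\cite{Xie,Kwon}
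\begin{equation}\label{geom}
\chi\le\frac1{2\pi}\int d^2k\,\|Y_1\|_2\|Y_2\|_2 ,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

Only bond $i$ depends on $k_i$, so $\|\partial_iH\|_2\le2J$ and $\|\partial_iU\|_2\le2JT$.
The matrix $\partial_i\mathcal P$ only connects different pairs.
Up to sign, its elements are those of $\partial_iU$ divided by a difference of eigenvalues of $U$.
This difference is at least $2\sin(\Delta T/2)\ge2\Delta T/\pi$ in modulus, because $\Delta T\le\pi$.
Thus $\|Y_i\|_2^2=\|\partial_i\mathcal P\|_2^2/2\le\pi^2J^2/(2\Delta^2)$, and Eq.~(\ref{geom}) gives
\begin{equation}\label{upper}
\Delta\le\frac{\pi^{3/2}J}{\sqrt\chi}.
\end{equation}
For $\Omega_0\ge J$, Eqs.~(\ref{lower}) and (\ref{upper}) fix the largest possible gap of every class $(q,q')$ up to a constant factor.

Static gauge fields of longer period can have nonzero Euler number, for example through opposite fluxes in the two layers.
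Their gap above the lowest two bands is limited by a sum rule~\cite{Onishi,Jankowski}, which takes the following form on our lattice.
For a magnetic cell of $N_c$ primitive cells, attach the phase $e^{ik_i}$ to every bond of type $i$, so that the zone has area $(2\pi)^2/N_c$.
Bonds of one type share no sites, so $\mathrm{tr}(\mathcal P\partial_i^2H)\le2J$.
Second-order perturbation theory then gives
\begin{equation}
\partial_i^2\,\mathrm{tr}(\mathcal PH)\le2J-2\Delta\|Y_i\|_2^2 .
\end{equation}
The left side averages to zero over the zone, and Eq.~(\ref{geom}) yields $\Delta\le2\pi J/(N_c\chi)$.
At large $\chi$, the modulated period-two field therefore exceeds every such static gap by a factor of at least order $\sqrt\chi$.

\section{Other real topological phases}\label{sec:all}

The same pulses are not restricted to orientable bands or to two dimensions.
Leaving bond 2 unused gives a one-dimensional ladder.
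A diamond lattice gives three dimensions, with a fourth bond and a third momentum $k_3$.
There, circular shaking around one bond switches off the other three, and linear shaking along a cubic axis switches off all four.
Equations~(\ref{three})--(\ref{boost}) hold unchanged, with $\bm p\in\mathbb Z^d$.

More bands are available if $M$ nuclear spin sublevels of the clock states are linked into a tree by individually resolved lines.
The clock pulses then act on any linked pair.
The rotation $Z=e^{-i\pi R_2/2}$ reverses the sign of $\Lambda$ on that pair and leaves the other levels alone.
So the time-even echo
\begin{equation}
e^{-i\alpha\Lambda/4}\,Z\,e^{i\alpha\Lambda/2}\,Z^{-1}\,e^{-i\alpha\Lambda/4}
\end{equation}
is a hopping pulse on the pair and the identity on the rest.
Every operation of Sec.~\ref{sec:mod} is thus available on every linked pair.

\emph{Let $H_t(\bm k)$ be any continuous real symmetric traceless $2M\times2M$ Hamiltonian in $d\le3$ dimensions.
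There are time-even sequences whose Floquet Hamiltonians are exactly real and, after rescaling, converge uniformly to $H_t$.}

The argument is of the type used for controllability in Ref.~\cite{Kraus}, with the time-even constraint added.
The constant rotations of $\bm L$ and $\bm R$ generate $SO(4)$ on each linked pair, and these groups together generate $SO(2M)$.
By Eq.~(\ref{boost}), $e^{-i\alpha B}$ has a time-even sequence for
$B=O\Lambda(\bm p\cdot\bm k+\xi)O^{-1}$,
where $\Lambda$ acts on one pair, $O\in SO(2M)$, and $\bm p\cdot\bm k=\sum_jp_jk_j$.
The average of the generators with $(\bm p,\xi)$ and $(-\bm p,-\xi)$ is $\cos(\bm p\cdot\bm k+\xi)\,O\Lambda(0)O^{-1}$.
Traceless real symmetric matrices form an irreducible representation of $SO(2M)$, so they are spanned by the matrices $O\Lambda(0)O^{-1}$.
Hence the generators $B$ span all traceless real symmetric trigonometric polynomials, and these approximate $H_t$ uniformly.
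Write an approximant as $\sum_{j=1}^nc_jB_j$ and set $V_j=e^{-i\eta c_jB_j/2}$.
Then
\begin{equation}
V_1\cdots V_n\,V_n\cdots V_1=\exp\Big[-i\eta\sum_jc_jB_j+O(\eta^3)\Big]
\end{equation}
is time-even, and the claim follows as $\eta\to0$.

A close enough approximation keeps open every gap of $H_t$ on any closed region where it is open, and it has the same invariants there.
A trace term does not affect the eigenstates, and an odd number of bands can be padded with a remote band.
This covers all Stiefel-Whitney classes, multigap Euler phases, non-Abelian and monopole charges of nodes, and real Hopf insulators.
Unlike Sec.~\ref{sec:mod}, this argument gives no useful estimate of the gap.

\section{Conclusions}\label{sec:con}

We have determined the Euler topology that two clock states can acquire from a period-two gauge field.
Static couplings give no Euler class at half filling.
Time-even modulation gives every four-band Euler phase in closed form, with the optimal gap scaling $J/\sqrt\chi$, and it reproduces the topology of any real Bloch Hamiltonian that fits the available levels.
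Systematic errors in pulse areas, a static detuning and longer-range tunneling all preserve Eq.~(\ref{PT}).
They shift each quasienergy by at most the time average of their norm, so the phase survives as long as that average is below $\Delta/2$.

Apart from Eq.~(\ref{PT}), our results concern the single-particle tight-binding model, with $\omega$ large compared with $J$ and $\Omega_0$ but below the gap to higher orbitals.
We have not treated interactions, heating or state preparation, nor anomalous phases without a static counterpart~\cite{Slager,Karle}.
The constants in Eqs.~(\ref{lower}) and (\ref{upper}) are far apart, and the imbalanced sequences are much longer than the one in Table~\ref{tab}.
Shortening them is a natural next step toward an experiment.

\end{document}
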